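\documentclass[a4paper, reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\cent}{\mathfrak{z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}_\phi}
\newcommand{\kk}{\kappa}
\newcommand{\pd}{\partial}
\newcommand{\wun}{\mathbf{1}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\lm}[2]{[#1 {}_\lambda #2]}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
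\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Center of affine $\sll_{2|1}$ by a dimension count]
{Center of affine $\sll_{2|1}$ at the critical level by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of D.~Adamovi\'c and S.~Nakatsuka: for
$\g=\sll_{2|1},\gl_{2|1}$, the centers of the affine vertex superalgebra and of
the principal $\W$-superalgebra at the critical level are both isomorphic to the
large level limit of a parafermion vertex algebra.

We obtain Segal--Sugawara vectors by applying the four odd root vectors to the
exponential of one Heisenberg current. A Vandermonde determinant shows that they
generate the whole center. The proof needs neither the Wakimoto realization of
affine $\gl_{2|1}$ nor the earlier results on the center of affine $\gl_{1|1}$.
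\end{abstract}

\maketitle

\section{Introduction}

For a simple Lie algebra $\g$, B.~Feigin and E.~Frenkel \cite{FF} identified the
center $\cent(V^{\kk_c}(\g))$ of the affine vertex algebra at the critical level
$\kk_c$ with the principal $\W$-algebra. Much less is known for Lie
superalgebras. A.~Molev and E.~Ragoucy \cite{MR} found central elements for
$\gl_{m|n}$ and conjectured that they are generators. For $\gl_{1|1}$, this was
confirmed by A.~Molev and E.~Mukhin \cite{MM}, who identified the associated
graded algebra of the center with the algebra $\Lambda^{1|1}_\aff$ of affine
supersymmetric polynomials. D.~Adamovi\'c \cite{A} then identified that center
with the charge zero part $M_0$ of the algebra of differential polynomials in two
variables of opposite charges.

The next case was settled by D.~Adamovi\'c and S.~Nakatsuka \cite{AN}. The
purpose of this paper is to give a simpler proof of their result.

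\begin{thm}[Theorem \ref{main}/Corollary \ref{final}]
For $(\g,\check\g)=(\sll_{2|1},\sll_2)$ and $(\gl_{2|1},\gl_2)$, one has
\[
\cent(V^{\kk_c}(\g))\simeq\cent(\W^{\kk_c}(\g))\simeq K^\infty(\check\g)
\]
as vertex algebras, the first isomorphism being induced by the quantum
Hamiltonian reduction. Moreover,
$\gr\cent(V^{\kk_c}(\gl_{2|1}))\simeq\Lambda^{2|1}_\aff$.
\end{thm}

\noindent
Here $\W^{\kk_c}(\g)$ is the principal $\W$-superalgebra and $K^\infty(\check\g)$
is the large level limit of the parafermion vertex algebra. The proof in
\cite{AN} combines the Wakimoto realizations of $V^\kk(\gl_{2|1})$ and
$\W^\kk(\gl_{2|1})$, explicit generators of the latter, and the main theorems of
\cite{MR}, \cite{MM} and \cite{A}. D.~Adamovi\'c, B.~Feigin and S.~Nakatsuka
\cite{AFN} have since described the center for all $\gl_{n|1}$. Their work also
uses Wakimoto realizations and \cite{MR,MM}, together with the
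Feigin--Semikhatov duality. We use none of these results for the Main Theorem.
Apart from textbook facts, we quote only the general structure theorem for
$\W$-superalgebras of V.~Kac and M.~Wakimoto \cite{KW}, which is also used in
\cite{AN,AFN}.

The proof for $\g=\sll_{2|1}$ runs as follows. Leading terms show that there are
graded embeddings
\[
\cent(V^{\kk_c}(\g))\hookrightarrow\cent(\W^{\kk_c}(\g))\hookrightarrow
M_0\simeq K^\infty(\sll_2)
\]
(\S\ref{sec:K}, \S\ref{sec:W}). In the other direction, a few commutators show
that the coefficients of
\[
(e_{1,3})_{(0)}(e_{2,3})_{(0)}(e_{3,1})_{(0)}(e_{3,2})_{(0)}
\exp\Big(\sum_{n\geq1}j_{(-n)}\frac{z^n}{n}\Big)\wun,
\qquad j=-(e_{1,1}+e_{2,2}+2e_{3,3}),
\]
are central (\S\ref{sec:SS}). The equality of row rank and column rank shows that
their symbols generate a differential algebra whose character is at least that of
$M_0$ (\S\ref{sec:count}). Hence both embeddings are onto.

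Several ideas are borrowed. The comparison of the two centers, and the
observation that $\W^{\kk_c}(\sll_{2|1})$ has the brackets of affine $\gl_{1|1}$,
are from \cite{AN}. The map to $M_0$ is from \cite{A}. The generating series and
the Vandermonde system in \S\ref{sec:count} occur in \cite[\S2]{MM}, and counting
through the coefficients on the dual side is in the spirit of \cite{SF}. Producing
invariants with a product of all odd root vectors is a classical device for
finite-dimensional Lie superalgebras, cf.\ \cite{G,S}. To our knowledge, the
formula displayed above is new. The dimension count is what allows us to dispense
with the classification of invariants in \cite{MM}, and with computing the image
of any central element in the $\W$-superalgebra.

\section{Affine vertex superalgebras}

Let $\mathfrak a$ be a Lie superalgebra with an even supersymmetric invariant
form $\kk$. The modes $u_{(n)}=ut^n$ of the universal affine vertex superalgebra
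$V^\kk(\mathfrak a)$ satisfy
\[
[u_{(m)},v_{(n)}]=[u,v]_{(m+n)}+m\,\delta_{m+n,0}\,\kk(u,v),
\]
and its center is the space of $\mathfrak a[t]$-invariants. The critical level is
$\kk_c=-\frac12\kk_{\mathfrak a}$, where $\kk_{\mathfrak a}$ is the Killing form.
For a space $N=\bigoplus N_\Delta$ graded by weight, we put
$\ch N=\sum\dim N_\Delta\,q^\Delta$. Characters are compared coefficientwise.

From now on $\g=\sll_{2|1}$ and $V=V^{\kk_c}(\g)$, so that
$\kk_c(u,v)=-\str(uv)$. We return to $\gl_{2|1}$ in \S\ref{sec:center}. In terms
of matrix units, $\g$ has the basis
\begin{gather*}
a=e_{1,1}+e_{3,3},\quad b=e_{2,2}+e_{3,3},\quad e=e_{1,2},\quad f=e_{2,1},\\
x=e_{1,3},\quad x'=e_{2,3},\quad y=e_{3,1},\quad y'=e_{3,2}.
\end{gather*}
The Cartan subalgebra is $\h=\C a\oplus\C b$, and we call the other six basis
elements root vectors. The odd ones satisfy
\[
[x,y]=a,\quad [x',y']=b,\quad [x,y']=e,\quad [x',y]=f,
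\]
while $\C x\oplus\C x'$ and $\C y\oplus\C y'$ are abelian. Put $j=-(a+b)$. Then
the even part of $\g$ is $\sll_2\oplus\C j$, one has $\kk_c(a,j)=-1$, and the
eigenvalues on $x,x',y,y'$ are
\[
\ad a\colon\ 0,-1,0,1,\qquad \ad b\colon\ -1,0,1,0,\qquad \ad j\colon\ 1,1,-1,-1.
\]

We grade $V$ by giving $u_{(-n)}$ weight $n$, and equip it with the PBW
filtration. (On each weight space, this is the Li filtration used in \cite{AN}
with the indexing reversed.) Then $\gr V=S(t^{-1}\g[t^{-1}])$ is the free
supercommutative differential algebra on $\g$, and $\g[t]$ acts on it by
derivations. For the induced filtration, $\gr\cent(V)$ is a differential
subalgebra of $(\gr V)^{\g[t]}$ with the same character as $\cent(V)$. Setting
all modes of root vectors to zero gives a homomorphism of differential algebras
\[
\res\colon\gr V\to P:=\C[\pd^na,\pd^nb\mid n\geq0].
\]
The following is the affine form of the injectivity of the Chevalley restriction,
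cf.\ \cite{MM,S}.

\begin{lemma}\label{chevalley}
The map $\res$ is injective on $(\gr V)^{\g[t]}$.
\end{lemma}

\begin{proof}
Suppose that $F\neq0$ is an invariant with $\res F=0$. Grade $\gr V$ by the
number of root vector factors, and let $F_d$ be the lowest nonzero component of
$F$. As $d\geq1$, it depends on $v_{(-m)}$ for some root vector $v$ and some
$m\geq1$. Fix $v$ and take $m$ maximal. Let $u$ be the opposite root vector, so
that $0\neq[u,v]\in\h$. The derivation $u_{(m-1)}$ lowers the number of root
vector factors only when it acts on some $v_{(-n)}$ with $n\geq m$. Hence the
component of degree $d-1$ of $u_{(m-1)}F$ is
\[
[u,v]_{(-1)}\,\frac{\pd F_d}{\pd v_{(-m)}}\neq0,
\]
which contradicts the invariance of $F$.
\end{proof}

\section{Parafermion vertex algebra at large level}\label{sec:K}

Consider the commutative vertex algebra $M=\C[\pd^n\xi_+,\pd^n\xi_-\mid n\geq0]$,
with $\pd^n\xi_\pm$ of weight $n+1$. Let $M_0$ be the span of the monomials with
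equally many factors of the two signs. The monomials with $r$ factors of one
given sign are counted by $q^r/(q)_r$, where $(q)_r=(1-q)\cdots(1-q^r)$. Thus
\begin{equation}\label{chM}
\ch M_0=\sum_{r\geq0}\frac{q^{2r}}{(q)_r^2}.
\end{equation}

Let $\check\g=\sll_2$ or $\gl_2$, and let $E,H,F$ be the standard basis of
$\sll_2$. The parafermion vertex algebra $K^\ell(\check\g)$ is the commutant of
$H$ in $V^\ell(\check\g)$. To define its large level limit, treat
$\epsilon=(\ell+2)^{-1}$ as an indeterminate and let $U$ be the vertex algebra
over $\C[\epsilon]$ generated by the currents $\epsilon u$, $u\in\check\g$. Then
$U/\epsilon U$ is the algebra of differential polynomials in their classes
$\overline u$. One sets
\[
K=\{v\in U\mid H_{(n)}v=0\ \text{for all } n\geq0\},\qquad
K^\infty(\check\g)=K/\epsilon K.
\]
The next lemma is known, cf.\ \cite{AN,CL}. We include the argument.

\begin{lemma}\label{para}
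As vertex algebras, $K^\infty(\sll_2)\simeq M_0$ and
$K^\infty(\gl_2)\simeq M_0\otimes\pi$, where $\pi$ is the algebra of differential
polynomials in one variable.
\end{lemma}

\begin{proof}
Let $\check\g=\sll_2$. We may invert $1-2\epsilon$, since this changes nothing
modulo $\epsilon$. For $m,n\geq1$ we have
$[H_{(m)},\epsilon H_{(-n)}]=2m(1-2\epsilon)\delta_{m,n}$, and the $H_{(m)}$ lower
the weight. By the structure of modules over a Heisenberg algebra, $U$ is the
direct sum of $\bigcap_{m\geq1}\ker H_{(m)}$ and
$\sum_{n\geq1}\epsilon H_{(-n)}U$. Take the part killed by the semisimple operator
$H_{(0)}$ and reduce modulo $\epsilon$. We find that the homomorphism $U\to M$
given by $\epsilon E\mapsto\xi_+$, $\epsilon F\mapsto\xi_-$,
$\epsilon H\mapsto0$, $\epsilon\mapsto0$ induces $K/\epsilon K\simeq M_0$.
For $\gl_2$, the identity matrix commutes with $\sll_2$ and contributes the
factor $\pi$.
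\end{proof}

\section{Center of $\W^{\kk}(\sll_{2|1})$ at the critical level}\label{sec:W}

\subsection{$\W$-superalgebra}
The eigenspaces of $\ad(-b)$ form a good grading for $f$:
\[
\g_1=\langle e,x\rangle,\qquad \g_0=\langle a,b,x',y'\rangle,\qquad
\g_{-1}=\langle f,y\rangle,\qquad \g^f=\langle j,x',y,f\rangle.
\]
Let $\bigwedge$ be the ghost system generated by $\varphi_i,\varphi_i^*$
($i=2,3$), of parity opposite to $e_{1,i}$, with
$\lm{\varphi_i}{\varphi_i^*}=1$. The principal $\W$-superalgebra $\W^\kk(\g)$ is
the cohomology \cite{KRW} of
\[
C=V^\kk(\g)\otimes\textstyle\bigwedge,\qquad
d=\big((e+1)\varphi_2^*-x\varphi_3^*\big)_{(0)}.
\]
The structure theorem for $\W$-superalgebras, specialized to these data, reads as
follows.

\begin{theorem}[{\cite[\S2 and Theorem 4.1]{KW}}]\label{KW}
Let $\kk$ be any level.
\begin{enumerate}
\item The complex $C$ has a grading by weight, preserved by $d$, in which
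$u\in\g_i$ has weight $1-i$ and $\pd$ raises the weight by one.
\item There are currents $\kw u=u+(\text{a ghost bilinear})$, $u\in\g_{\leq0}$,
of the same weight as $u$, which generate a copy of $V^{\kk'}(\g_{\leq0})$ in $C$.
Here $\kk'=\kk+\frac12(\kk_\g-\kk_{\g_0})$ on $\g_0$ and $\kk'(\g_{-1},\cdot)=0$.
The kernel of $d$ on this subalgebra maps isomorphically onto $\W^\kk(\g)$.
\item This kernel is freely generated by $\kw j$, $\kw x'$ of weight $1$ and two
elements $\kw y+\cdots$, $\kw f+\cdots$ of weight $2$, where the dots lie in
$V^{\kk'}(\g_0)$.
\end{enumerate}
\end{theorem}

Write $\W=\W^{\kk_c}(\g)$. At this level $\kk'=-\frac12\kk_{\g_0}$ on $\g_0$,
which gives
\begin{equation}\label{shift}
\kk'(j,j)=1,\qquad\kk'(x',y')=0.
\end{equation}
These two numbers determine the brackets of $\W$, so we do not need the terms
hidden in the dots.

\begin{proposition}[cf.\ \cite{AN}]\label{brackets}
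The algebra $\W$ is freely generated by even elements $J,S$ of weights $1,2$ and
odd elements $G^+,G^-$ of weights $1,2$, such that $S$ is central and
\[
\lm{J}{J}=\lambda,\qquad\lm{J}{G^\pm}=\pm G^\pm,\qquad
\lm{G^\pm}{G^\pm}=0,\qquad\lm{G^+}{G^-}=S.
\]
\end{proposition}

\begin{proof}
Put $J=\kw j$ and $G^+=\kw x'$. Their brackets are as stated by \eqref{shift}.
Call the eigenvalue of $J_{(0)}$ the charge. Let $G^-$ be the component of charge
$-1$ of the generator $\kw y+\cdots$, and put $S=G^+_{(0)}G^-$. Since $[x',y]=f$,
we have $S=\kw f+\cdots$. By Theorem \ref{KW}(3), $G^-$ and $S$ differ from the
original generators by differential polynomials in $J,G^+$. Hence $J,G^\pm,S$
generate $\W$ freely.

It follows that a nonzero element of charge $-r<0$ has weight at least $2r$. This
forces $J_{(n)}G^-=0$ for $n\geq1$ and $G^-_{(n)}G^-=0$ for $n\geq0$. Next, by its
weight and charge, $G^-$ is a linear combination of $\kw y$, $\pd\kw y'$ and
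$\kw h_{(-1)}\kw y'$ with $h\in\h$. As $\kk'(x',y')=0$, the modes $\kw x'_{(n)}$
with $n\geq1$ send each of these into $\C\kw b$. But $\C\kw b\cap\W=0$, because the
weight one part of $\W$ is spanned by $\kw j,\kw x'$. Therefore $\lm{G^+}{G^-}=S$,
and $\lm{G^-}{G^+}=S$ by skew-symmetry. Finally, for $n\geq0$,
\[
J_{(n)}S=G^+_{(n)}G^-+G^+_{(0)}J_{(n)}G^-=0,\qquad
G^\pm_{(n)}S=G^\pm_{(n)}G^\pm_{(0)}G^\mp=-G^\pm_{(0)}G^\pm_{(n)}G^\mp=0,
\]
where the last equality for $n=0$ uses $(G^\pm_{(0)})^2=0$. Since $J,G^\pm$
generate $\W$, the element $S$ is central.
\end{proof}

\subsection{Free field realization}
Let $\A$ be the $bc$-system, generated by odd fields $\phi,\phi^*$ with
$\lm{\phi}{\phi^*}=1$, to which we give the weights $0,1$. The elements on the
right in
\[
\theta\colon\quad G^+\mapsto\phi\xi_+,\quad G^-\mapsto\phi^*\xi_-,\quad
J\mapsto\phi\phi^*,\quad S\mapsto\xi_+\xi_-
\]
satisfy the brackets of Proposition \ref{brackets}. As these brackets are linear
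and $\W$ is freely generated, we obtain a graded homomorphism
$\theta\colon\W\to\A\otimes M$. It is the realization of affine $\gl_{1|1}$ from
\cite{A}.

\begin{proposition}\label{upper}
The map $\theta$ is injective and sends $\cent(\W)$ into $M_0$.
\end{proposition}

\begin{proof}
Compose $\theta$ with the automorphism of $\A\otimes M[\xi_+^{-1}]$ which fixes
$M$ and sends $\phi,\phi^*$ to $\phi\xi_+^{-1},\phi^*\xi_+$. By the Wick formula,
the composite is
\[
G^+\mapsto\phi,\quad G^-\mapsto\phi^*\zeta,\quad J\mapsto\eta+\phi\phi^*,\quad
S\mapsto\zeta,\qquad\text{where }\ \eta=-\frac{\pd\xi_+}{\xi_+},\ \
\zeta=\xi_+\xi_-.
\]
The elements $\pd^n\eta,\pd^n\zeta$ ($n\geq0$) are algebraically independent.
Filter $\A\otimes\C[\pd^n\eta,\pd^n\zeta]$ by giving degree $1$ to
$\pd^n\phi,\pd^n\phi^*,\pd^n\zeta$ and degree $3$ to $\pd^n\eta$. The associated
graded algebra is the free supercommutative differential algebra on
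$\phi,\phi^*,\eta,\zeta$. The four images have the symbols
$\phi,\phi^*\zeta,\eta,\zeta$, and these are again free, as one sees by inverting
$\zeta$. So the PBW monomials of $\W$ have linearly independent images.

If $c\in\cent(\W)$, then $\theta(c)$ commutes with $\phi\xi_+$ and $\phi^*\xi_-$.
Since $\xi_\pm$ are central and are not zero divisors, $\theta(c)$ commutes with
$\phi$ and $\phi^*$, and hence lies in $M$. The image of $\theta$ has degree zero
when $\phi,\xi_-$ are given degree $1$ and $\phi^*,\xi_+$ degree $-1$. Thus
$\theta(c)\in M_0$.
\end{proof}

\subsection{Comparison of the centers}
For $c\in\cent(V)$, the element $c\otimes\wun$ is central in $C$ and therefore
closed. Its class defines a homomorphism of vertex algebras
\[
\iota\colon\cent(V)\to\cent(\W).
\]
It preserves the weight, because the weight gradings of $V$ and $C$ differ on
$V\otimes\wun$ by $b_{(0)}$, which kills $c$.

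\begin{lemma}\label{inj}
The map $\iota$ is injective.
\end{lemma}

\begin{proof}
Take a PBW basis of $C$ in which the modes from the abelian subalgebra $\g_1$
stand on the left. Define a linear map $\chi\colon C\to P$ on this basis by
replacing $e_{(-1)}$ with $-1$, and all other root vector modes and all ghost
modes with $0$. We have
\[
d=\sum_{m\in\mathbb Z}\Big((e_{(-m-1)}+\delta_{m,0})\,\varphi^*_{2,(m)}
-x_{(-m-1)}\,\varphi^*_{3,(m)}\Big).
\]
The terms with $m<0$ create a ghost. Those with $m\geq0$ multiply on the left by a
factor which $\chi$ replaces with $0$. Hence $\chi\circ d=0$.

Let $0\neq c\in\cent(V)$ have PBW degree $p$ and symbol $\overline c$. Since
$\h$ kills $c$, no product of $e_{(-1)}^k$ ($k>0$) with Cartan modes occurs in
$c$. The component of degree $p$ of $\chi(c\otimes\wun)$ is therefore
$\res\overline c$, which is nonzero by Lemma \ref{chevalley}. So $c\otimes\wun$ is
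not exact.
\end{proof}

\section{Feigin--Frenkel center of affine $\sll_{2|1}$ and $\gl_{2|1}$}

\subsection{Segal--Sugawara vectors}\label{sec:SS}
Define elements $Z_p\in V$ of weight $p$ by
\[
w=\exp\Big(\sum_{n\geq1}j_{(-n)}\frac{z^n}{n}\Big)\wun,\qquad
Z=\sum_{p\geq0}Z_pz^p=x_{(0)}x'_{(0)}y_{(0)}y'_{(0)}\,w,
\]
and put $s=ab\in P$.

\begin{proposition}\label{central}
All $Z_p$ are central. For $p\geq0$, the element $Z_{p+2}$ has PBW degree $p+2$,
and $\res$ sends its symbol to $-sj^p/p!$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the exponential operator, so that $w=\Gamma\wun$. If
$[j,u]=\pm u$, then $\Gamma^{-1}(ut^n)\Gamma=ut^n(1-z/t)^{\pm1}$. In particular,
\[
\Gamma^{-1}x_{(1)}\Gamma=x_{(1)}-zx_{(0)},\qquad
\Gamma^{-1}(y'_{(1)}-zy'_{(0)})\Gamma=y'_{(1)},
\]
and both operators kill $\wun$. If $u\in\g$ is even, then it commutes with $j$, so
$u_{(0)}w=0$ and $u_{(1)}w=\kk_c(u,j)zw$. Thus
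\begin{equation}\label{w}
x_{(1)}w=0,\qquad y'_{(1)}w=z\,y'_{(0)}w,\qquad e_{(1)}w=0,\qquad a_{(1)}w=-zw.
\end{equation}

In the rest of this paragraph, we write $u$ for $u_{(0)}$. The operators $xx'$ and
$yy'$ commute with $\sll_2$, and their product commutes with $j$. Hence the even
part of $\g$ kills $Z$, and clearly so do $x$ and $x'$. With $w'=yy'w$ we have
\[
yZ=a\,x'w'-x\,fw'+xx'\,yw'=0,
\]
because $a$ commutes with $x'yy'$, $f$ commutes with $yy'$, and $y^2=0$. These
elements generate $\g$, so $\g Z=0$. Next, \eqref{w} gives
\[
x_{(1)}w'=a_{(1)}y'w-y\,e_{(1)}w+yy'x_{(1)}w
=y'_{(1)}w+y'a_{(1)}w=zy'w-zy'w=0.
\]
(This cancellation is where the critical level is used.) Therefore
$x_{(1)}Z=xx'x_{(1)}w'=0$. Since $\g$ is simple, $\g$ and $xt$ generate $\g[t]$,
and so the $Z_p$ are central.

The coefficient of $z^{p+2}$ in $w$ has the symbol $j^{p+2}/(p+2)!\in S(\g)$, and
zero modes act on $S(\g)$ by the adjoint action. Applying $\ad y\,\ad y'$ gives
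$yy'j^p/p!$. A term survives $\res$ only if $\ad x$ and $\ad x'$ both act on the
factor $yy'$, and
\[
\ad x\,\ad x'\,(yy')=\ad x\,(fy'-yb)\equiv-ab
\]
modulo root vectors. This proves the second assertion.
\end{proof}

\subsection{Affine supersymmetric polynomials}\label{sec:count}
Let $\Lambda\subset P$ be the differential subalgebra generated by the elements
$sj^p$, $p\geq0$. By Proposition \ref{central},
\begin{equation}\label{lower}
\Lambda\subset\res(\gr\cent(V)).
\end{equation}

\begin{lemma}\label{count}
One has $\ch\Lambda\geq\ch M_0$.
\end{lemma}

\begin{proof}
The elements $s_n=\pd^ns/n!$ and $j_n=\pd^nj/n!$ have weights $n+2$ and $n+1$.
They are algebraically independent, since their Jacobian matrix with respect to
$\pd^na/n!,\pd^nb/n!$ is block triangular, with diagonal blocks of determinant
$\pm(a-b)$. Write $\Lambda=\bigoplus_r\Lambda_r$ according to the degree in the
variables $s_n$. Put $s(z)=\sum s_nz^n$ and $j(z)=\sum j_nz^n$, and consider
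\[
F_r=\prod_{i=1}^rs(z_i)\exp\big(\alpha_i\,j(z_i)\big)
=s(z_1)\cdots s(z_r)\exp\Big(\sum_{n\geq0}j_n\beta_n\Big),\qquad
\beta_n=\sum_{i=1}^r\alpha_iz_i^n.
\]
The part of $F_r$ of total degree $N$ in the indeterminates $\alpha_i,z_i$ has
weight $2r+N$ in $P$. We view it as a finite matrix, with rows indexed by the
monomials in $\alpha_i,z_i$ and columns indexed by the monomials in $s_n,j_n$.

Since $s(z)j(z)^p=\mathrm e^{z\pd}(sj^p)$, every row is a multiple of a product
$\prod_{i=1}^r\pd^{n_i}(sj^{p_i})$, and so lies in $\Lambda_r$.

The column of $s_{\mu_1}\cdots s_{\mu_r}\prod_nj_n^{k_n}$ is
$m_\mu(z_1,\dots,z_r)\prod_n\beta_n^{k_n}/k_n!$, where $m_\mu$ is the monomial
symmetric polynomial. By the Vandermonde determinant, the linear forms
$\beta_0,\dots,\beta_{r-1}$ in $\alpha_1,\dots,\alpha_r$ are independent over
$\C(z_1,\dots,z_r)$. Hence the columns with $k_n=0$ for all $n\geq r$ are linearly
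independent. They are counted, by degree, by $1/(q)_r^2$: one factor $1/(q)_r$
counts the $m_\mu$, and the other the monomials in $\beta_0,\dots,\beta_{r-1}$,
which have degrees $1,\dots,r$.

As row rank equals column rank, $\ch\Lambda_r\geq q^{2r}/(q)_r^2$. Now sum over $r$
and use \eqref{chM}.
\end{proof}

We next relate $\Lambda$ to supersymmetric polynomials. Put
$u_1=e_{1,1}$, $u_2=e_{2,2}$ and $v=e_{3,3}$. The algebra $\Lambda^{2|1}$ consists
of the polynomials in $u_1,u_2,v$ which are symmetric in $u_1,u_2$ and become
independent of $t$ on setting $u_2=t$, $v=-t$. The differential algebra which it
generates in $\C[\pd^nu_1,\pd^nu_2,\pd^nv]$ is $\Lambda^{2|1}_\aff$.

Let $I=u_1+u_2+v$ be the identity matrix and $\pi=\C[\pd^nI\mid n\geq0]$. In the
coordinates $I,a,b$, the polynomials symmetric in $u_1,u_2$ form the ring
$\C[I,j,s]$, and the substitution sends $(I,j,s)$ to $(u_1,t-u_1,0)$. Hence
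$\Lambda^{2|1}=\C[I]+s\,\C[I,j,s]$. This algebra is generated by $I$ and the
$sj^p$, so
\begin{equation}\label{susy}
\Lambda^{2|1}_\aff=\Lambda\otimes\pi.
\end{equation}

\subsection{Center}\label{sec:center}
It remains to compare the upper and lower bounds.

\begin{theorem}\label{main}
The maps
\[
\cent(V)\xrightarrow{\ \iota\ }\cent(\W)\xrightarrow{\ \theta\ }M_0,\qquad
\gr\cent(V)\xrightarrow{\ \res\ }\Lambda
\]
are isomorphisms of differential algebras.
\end{theorem}

\begin{proof}
Lemma \ref{count}, the inclusion \eqref{lower}, Lemma \ref{inj} and Proposition
\ref{upper} give, in this order, the inequalities
\[
\ch M_0\leq\ch\Lambda\leq\ch\gr\cent(V)=\ch\cent(V)\leq\ch\cent(\W)\leq\ch M_0.
\]
All coefficients are finite, so equality holds throughout. The graded injections
$\iota$ and $\theta|_{\cent(\W)}$ are therefore bijective, and \eqref{lower} shows
that $\res$ maps $\gr\cent(V)$ bijectively onto $\Lambda$.
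\end{proof}

\begin{corollary}\label{final}
The Main Theorem holds.
\end{corollary}

\begin{proof}
For $\sll_{2|1}$, combine Theorem \ref{main} with Lemma \ref{para}. We have
$\gl_{2|1}=\g\oplus\C I$, where $I$ is central and $\kk_c(I,\cdot)=0$. Hence
passing to $\gl_{2|1}$ tensors $V$, $C$ and $\W$ with the commutative vertex
algebra $\pi$, and does the same to their centers and to $\gr\cent(V)$. The claims
for $\gl_{2|1}$ now follow from Theorem \ref{main}, Lemma \ref{para} and
\eqref{susy}.
\end{proof}

As in \cite{AN}, one also recovers the conjecture of Molev and Ragoucy in this
case. Let $\widehat E$ be the matrix with entries $(e_{k,l})_{(-1)}$, with the sign
of its third row reversed. It is proved in \cite{MR} that the constant term $T_p$
of $\str(\pd+\widehat E)^p$, written as a polynomial in $\pd$ with coefficients on
the left, is central. We use this fact only here.

\begin{corollary}
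As a differential algebra, $\cent(V^{\kk_c}(\sll_{2|1}))$ is generated by the
$Z_p$ $(p\geq2)$, and $\cent(V^{\kk_c}(\gl_{2|1}))$ is generated by the $T_p$
$(p\geq1)$.
\end{corollary}

\begin{proof}
By induction on the PBW degree, it suffices to show that the symbols generate the
associated graded algebra. For the $Z_p$, this follows from Proposition
\ref{central} and Theorem \ref{main}. The symbol of $T_p$ restricts to the power
sum $u_1^p+u_2^p-(-v)^p$. The power sums generate $\Lambda^{2|1}$ \cite{St}, so the
claim follows from Corollary \ref{final}.
\end{proof}

\end{document}
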